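# The steady state of a reflected Lévy queue with Poisson resets: a proof by integration over the starting level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmowski and Vlasiou expressed the stationary workload of a spectrally positive Lévy queue with state-dependent Poisson resets in terms of a scale function. We give a short elementary proof of their theorem. The main observation is that, path by path, an exponential of the reflected process is an integral of exponentials of the killed process over its starting level. This one-line identity replaces the Wiener–Hopf factorisation or the Kella–Whitt martingale used in earlier proofs. We also remove two hypotheses, correct the printed mass at zero, and show that the stationary law is the limit from every initial state.

## 1. The theorem

Let $X$ be a càdlàg Lévy process with $X_0=0$, no negative jumps, and non-monotone paths. Then
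$$E e^{-\theta X_t}=e^{t\psi(\theta)},\qquad \theta\ge0,$$
where $\psi$ is finite, continuous and convex, with $\psi(0)=0$ and $\psi(\infty)=\infty$ [2, §VII.1]. Fix $q>0$ and let $\Phi$ be the unique positive solution of $\psi(\Phi)=q$.

The process started at $x\ge0$ and reflected at zero is
$$Y^x_t=X_t+\max(x,I_t),\qquad I_t=-\inf_{s\le t}X_s .$$
The process started at $z\ge 0$ and killed at zero has lifetime and potential measure
$$\tau_z=\inf\{t\ge0:z+X_t\le0\},\qquad R(z,A)=E\int_0^{\tau_z}e^{-qt}\,\mathbf 1\{z+X_t\in A\}\,dt .$$

Let $T=T_1<T_2<\cdots$ be the epochs of a Poisson process of rate $q$. Let $F_1,F_2,\dots$ be i.i.d., jointly measurable random maps of $[0,\infty)$ into itself. The process $X$, the epochs, the maps and the initial workload $V_0$ are independent. Between epochs, the workload $V$ follows the increments of $X$, reflected at zero. At $T_n$ it is reset to
$$Z_n=V_{T_n}=F_n(V_{T_n-}).$$
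By construction, $V$ is a time-homogeneous Markov process that starts afresh from $Z_n$ at time $T_n$, and $(Z_n)$ is a Markov chain. We write $E_\nu$ for expectation when $V_0$ has law $\nu$.

The scale function $W=W^{(q)}$ is the right-continuous nondecreasing function that vanishes on $(-\infty,0)$ and satisfies
$$\int_0^\infty e^{-\theta y}W(y)\,dy=\frac1{\psi(\theta)-q},\qquad\theta>\Phi. \tag{1}$$
Its Stieltjes measure has the form
$$W(dy)=W(0)\,\delta_0(dy)+W'(y)\,dy. \tag{2}$$
The existence of $W$ and property (2) are classical, and are needed just to state the result. Their usual proofs use fluctuation theory, so we reprove both in Section 4.

**Theorem** (Palmowski and Vlasiou [9, Theorem 4.1], with the mass at zero corrected). *Suppose that $(Z_n)$ has a stationary distribution $\pi$. Then $V$ has a stationary distribution $\mu$, and for every bounded Borel function $g$,*
$$
\begin{aligned}
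\int g\,d\mu={}&\int_{[0,\infty)}\pi(dx)\int_0^\infty g(y)\Big\{q\,r(x,y)+e^{-\Phi x}\Big[\frac q\Phi W'(y)-qW(y)\Big]\Big\}\,dy\\
&+g(0)\,\frac q\Phi\,W(0)\int_{[0,\infty)}e^{-\Phi x}\,\pi(dx).
\end{aligned}\tag{3}
$$
*Here $r(x,\cdot)$ is the density of $R(x,\cdot)$, namely*
$$r(x,y)=e^{-\Phi x}W(y)-W(y-x). \tag{4}$$

The 2009 preprint omits the factor $q/\Phi$ in the last term of (3). Section 6 shows that this factor is necessary. All numbering and comments concerning [9] refer to that preprint.

## 2. Earlier proofs and what is new

The substance of the theorem is the law of $Y^x_T$. Its Laplace transform, formula (8) below, is well known. The two shortest derivations I know are the following.

**By Wiener–Hopf factorisation.** The original proof [9] uses time reversal, the independence of $Y_T^0$ and $I_T$, and the explicit laws of both. It then passes to continuous time by Palm inversion. The recent paper of Palmowski and Vlasiou [10, §3] shortens the calculation by writing $Y_T^x=Y_T^0+(x-I_T)^+$. Boxma, Kella and Perry [3] do the same for proportional resets. This route takes the factorisation and its factors as given.

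**By the Kella–Whitt martingale.** One applies the martingale of [7] to the reflected process and eliminates the expected regulator by setting $\theta=\Phi$. See [1, Theorem IX.3.10], [6] and [3, §5]. This calculation is short once the martingale is available. The martingale itself is obtained by stochastic integration and semimartingale integration by parts, together with an integrability argument.

There are also more general results. Pistorius [11] gives potential measures of reflected processes killed at an upper level, using excursion theory. Ivanovs [5] treats first passage of reflected processes without excursions or Itô calculus, starting from scale function theory and the generalised Pollaczek–Khinchine formula. Formula (4) is classical; see [8, Theorem 2.7].

**What is new.** The contribution is the proof. Identity (7) below gives the reflected law from the killed law by integrating two exponentials. It is a relative of the duality between reflection and absorption [12], but it holds on a single path and involves no time reversal. I have not seen it used for this purpose.

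Beyond the basic facts about $\psi$, the Markov property and elementary integration theory, the proof uses only two results:

- optional stopping of a right-continuous martingale at a bounded stopping time;
- two positive measures on $[0,\infty)$ coincide if their Laplace transforms are finite and equal on a half-line [4, §XIII.1].

No fluctuation identity, stochastic integral, Palm theory or analytic continuation is needed, even for the properties of $W$. Steps 1 and 2 are standard devices: the cycle formula for invariant measures and Dynkin's martingale. Both are proved in full.

The proof does not need the regularity condition on the Lévy triplet or the condition $P(\tau_x<\infty)=1$, which are assumed in [9, (2.1)–(2.2)].

## 3. Proof of the theorem

**Step 1. Stationarity.** Define a probability measure $\mu$ by
$$\int g\,d\mu=\int\pi(dx)\,Eg(Y^x_T)=qE_\pi\int_0^Tg(V_s)\,ds. \tag{5}$$
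The two expressions agree because $Eg(Y_T^x)=q\int_0^\infty e^{-qs}Eg(Y^x_s)\,ds$ and $V_s=Y_s^{V_0}$ for $s<T$.

The event $\{s<T\}$ is known at time $s$. The Markov property at $s$ therefore gives $E_\mu g(V_t)=qE_\pi\int_0^Tg(V_{s+t})\,ds$. Subtracting (5),
$$E_\mu g(V_t)-\int g\,d\mu=qE_\pi\int_T^{T+t}g(V_s)\,ds-qE_\pi\int_0^tg(V_s)\,ds .$$
The right side is zero, since $V$ starts afresh at $T$ with law $\pi$. Thus $\mu$ is stationary. It remains to find the law of $Y^x_T$.

**Step 2. The killed process.** Fix $z\ge0$ and $\theta>0$. Put $N_t=e^{-qt-\theta(z+X_t)}$ and $a=\psi(\theta)-q$. Independence of increments gives $E[N_t\mid\mathcal F_s]=e^{a(t-s)}N_s$ for $s\le t$, where $(\mathcal F_s)$ is the filtration of $X$. Hence $N_t-a\int_0^tN_s\,ds$ is a martingale.

As $X$ has no negative jumps, $N_s\le e^{-qs}$ for $s\le\tau_z$, with equality at $s=\tau_z$ when $\tau_z<\infty$. Stop at $t\wedge\tau_z$ and let $t\to\infty$. By bounded convergence, with $e^{-\infty}=0$,
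$$Ee^{-q\tau_z}-e^{-\theta z}=(\psi(\theta)-q)\int e^{-\theta y}R(z,dy).$$
Taking first $\theta=\Phi$ and then $\theta>\Phi$ gives
$$Ee^{-q\tau_z}=e^{-\Phi z},\qquad \int e^{-\theta y}R(z,dy)=\frac{e^{-\Phi z}-e^{-\theta z}}{\psi(\theta)-q}. \tag{6}$$

**Step 3. Integrate over the starting level.** We have $t<\tau_z$ if $z>I_t$, and $t\ge\tau_z$ if $z<I_t$. So on every path,
$$\boxed{\;e^{-\theta Y^x_t}=\theta\int_{\max(x,I_t)}^\infty e^{-\theta(z+X_t)}\,dz=\theta\int_x^\infty e^{-\theta(z+X_t)}\,\mathbf 1\{t<\tau_z\}\,dz.\;} \tag{7}$$
Multiply by $qe^{-qt}$, integrate over $t$ and take expectations. By Tonelli's theorem and (6), for $\theta>\Phi$,
$$Ee^{-\theta Y^x_T}=q\theta\int_x^\infty\frac{e^{-\Phi z}-e^{-\theta z}}{\psi(\theta)-q}\,dz=\frac{q}{\psi(\theta)-q}\Big(\frac\theta\Phi e^{-\Phi x}-e^{-\theta x}\Big). \tag{8}$$

**Step 4. Read off the measures.** By (1), the measures $W(dy)$ and $W(y-x)\,dy$ have Laplace transforms $\theta/(\psi(\theta)-q)$ and $e^{-\theta x}/(\psi(\theta)-q)$. Move the negative terms in (6) and (8) to the left and apply uniqueness of Laplace transforms. Then (6) gives (4), and (8) gives
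$$P(Y^x_T\in dy)=\frac q\Phi e^{-\Phi x}\,W(dy)-qW(y-x)\,dy. \tag{9}$$
Insert (9) in (5), use (2), and write $-W(y-x)=r(x,y)-e^{-\Phi x}W(y)$. This is (3). ∎

## 4. The two facts about the scale function

Steps 1–3 do not use $W$, and the derivations of (4) and (9) do not use (2). The following arguments are therefore not circular. Write $Y=Y^0$.

**Existence.** Set
$$W(y)=\frac\Phi q\,E\big[e^{\Phi(y-Y_T)};\,Y_T\le y\big].$$
This function is finite, right-continuous and nondecreasing, and it vanishes for $y<0$. For $\theta>\Phi$, its Laplace transform is
$$\frac{\Phi}{q(\theta-\Phi)}\,Ee^{-\theta Y_T}=\frac1{\psi(\theta)-q},$$
by (8) with $x=0$. This is (1).

**Absolute continuity on $(0,\infty)$.** Let $A\subset(0,\infty)$ be a Borel set of Lebesgue measure zero. By (4), $R(z,A)=0$ for every $z$.

Almost surely $Y$ is continuous at the independent time $T$. So if $Y_T\in A$, there is a rational $s\in(0,T)$ such that $Y>0$ on $[s,T]$. From time $s$ until it next reaches zero, $Y$ has the increments of $X$. Hence
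$$P(Y_T\in A)\le\sum_{s\in\mathbb Q,\ s>0}qe^{-qs}\,E\,R(Y_s,A)=0 .$$
By (9) with $x=0$, the measure $W(dy)$ gives no mass to $A$. This proves (2). ∎

## 5. Supplement: the stationary law is also the limit

The theorem is now proved. The notation $V(\infty)$ in [9] also suggests a limiting law. That reading holds as well, with no further assumption on the resets.

**Proposition.** *If $\pi$ exists, then for every initial law, the law of $V_t$ converges to $\mu$ in total variation. In particular, $\mu$ is the only stationary law of $V$.*

The proof is a standard coupling. As in [9, §3], it exploits the chance of emptying the queue between two resets.

*Proof.* We first show that $(Z_n)$ is tight for every initial law. Let $\pi(A)=0$ and put $u(x)=P(F_1(Y^x_T)\in A)$. Then $\int u\,d\pi=\pi(A)=0$, so $u$ has a zero.

For $0\le z\le x$, the process $Y^x$ is at $z$ at time $\tau_{x-z}$, if that time is finite. The strong Markov property, the lack of memory of $T$, and (6) give
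$$u(x)\ge e^{-\Phi(x-z)}u(z),\qquad u(0)\ge e^{-qt}Eu(Y^0_t).$$
The first inequality shows that $u(0)=0$. The second then shows that $u(Y_t^0)=0$ almost surely, for each $t$.

Now $Y^0_t\ge X_t$. Since $X$ is not nonincreasing, $X_t$ exceeds any given level with positive probability for a suitable $t$. So $u$ has arbitrarily large zeros, and the first inequality gives $u\equiv0$.

Thus $Z_1$ has a density $\rho$ with respect to $\pi$, whatever the initial law. By stationarity of $\pi$, for all $n\ge1$ and $b,c>0$,
$$P(Z_n>b)\le c\,\pi((b,\infty))+\int(\rho-c)^+\,d\pi .$$
Choosing first $c$ and then $b$ large proves tightness.

Next, run $V$ and a copy $V'$ started from $\mu$, using the same $X$, epochs and maps. Once the copies meet, they stay together. Hence $d_n=P(Z_n\ne Z'_n)$ decreases to a limit $d$.

Suppose that $Z_n,Z_n'\le b$. If $X$ falls by $b$ from its value at $T_n$ before time $T_{n+1}$, then the copies meet. By (6), this fall has probability $e^{-\Phi b}$, independently of the past. Therefore
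$$d_n-d_{n+1}\ge e^{-\Phi b}\Big(d_n-\sup_{m\ge1}P\big(\max(Z_m,Z_m')>b\big)\Big).$$
Letting $n\to\infty$ shows that $d$ is at most the supremum on the right. Letting $b\to\infty$ and using tightness gives $d=0$. Finally,
$$\sup_A|P(V_t\in A)-\mu(A)|\le P(V_t\ne V_t')\le d_n+P(T_n>t).$$
Let $t\to\infty$ and then $n\to\infty$. ∎

## 6. Comparison with the printed formula

When $W(0)=0$, formula (3) is exactly the formula of [9]. When $W(0)>0$, two points need attention.

**The mass at zero.** The preprint has $W(0)$ where (3) has $(q/\Phi)W(0)$. The printed expression need not define a probability measure.

For example, let $X$ have drift $-2$ and jumps at rate $1$ that are exponential with mean $1$. Take $q=3/2$ and $F_n\equiv0$. All hypotheses of [9] hold, with $\pi=\delta_0$ and
$$\psi(\theta)=2\theta-\frac{\theta}{1+\theta},\qquad\Phi=1,\qquad W(y)=\frac47e^{y}-\frac1{14}e^{-3y/4}\quad(y\ge0).$$
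The density in (3) is $\frac3{16}e^{-3y/4}$, which has mass $1/4$. The printed atom is $W(0)=1/2$, giving total mass $3/4$. The atom in (3) is $3/4$, giving total mass $1$.

**The killed density.** Lemma 2.2 of [9] writes $r(x,y)$ as
$$\int_{[(x-y)^+,\,x]}e^{-\Phi z}\big[W'(y-x+z)-\Phi W(y-x+z)\big]\,dz .$$
The integrand is the $z$-derivative of $e^{-\Phi z}W(y-x+z)$. For $y>x$, the integral therefore equals (4). For $y<x$, it equals (4) provided the derivative includes the atom of $W(dy)$ at zero, as in the measure form [9, (2.4)]. Otherwise it is too small by $W(0)e^{-\Phi(x-y)}$. Our $r$ is the density of $R$, which is how [9] defines it.
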